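\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cubic maps and the real Jacobian conjecture]{On cubic maps and the real Jacobian conjecture in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14R15; Secondary: 26B10, 14P05.}
\keywords{Real Jacobian conjecture, global injectivity, cubic maps, zeros at infinity}

\begin{abstract}
We prove the real Jacobian conjecture for cubic maps in three variables: a polynomial map $F:\R^3\to\R^3$ of degree at most $3$ whose Jacobian determinant has no real zeros is a global diffeomorphism. This was known for maps of the plane and for maps of $\R^3$ with constant Jacobian determinant, and it is false in high dimensions.
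We first obtain an injectivity criterion valid in every dimension and degree, in which the terms of highest degree are allowed to have common real zeros. It reduces a possible cubic counterexample in $\R^3$ to four families, in each of which two components are affine in one variable. We then show that all the maps in these families are injective.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=(f_1,\ldots,f_n):\R^n\to\R^n$ be a polynomial map. Its \emph{degree} is the largest degree of its components, and we call it \emph{non-singular} if $\det DF$ has no zeros in $\R^n$. The \emph{real Jacobian conjecture} is the statement that non-singular maps are injective. By a theorem of Bia{\l}ynicki-Birula and Rosenlicht (\cite{BBR}), an injective polynomial map from $\R^n$ to itself is onto, so an injective non-singular map is a global diffeomorphism.

Pinchuk disproved the conjecture for $n=2$, and hence for all $n\geq 2$, in \cite{Pi}. The problem left by his example is to find the dimensions and degrees in which it does hold. Degree $2$ is settled in every dimension (this goes back to Wang, \cite{Wa}) by the identity $F(a+v)-F(a-v)=2DF(a)v$. In degree $3$ the answer depends on the dimension. Gwo\'zdziewicz proved in \cite{Gw} that non-singular cubic maps of $\R^2$ are injective, whereas the reduction of degree of \cite{BCW} turns Pinchuk's map into cubic counterexamples in high dimensions, see \cite{Ca}.

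Much more is now known in the plane. There it suffices that one component have degree at most $6$, by the successive results of \cite{BS,BO,BFO,BFGO}, and the last of these papers gives a counterexample with a component of degree $7$. In $\R^3$, Vistoli proved in \cite{Vi} that cubic maps with \emph{constant} non-zero Jacobian determinant are invertible, and the recent counterexample of Alp\"oge to the Jacobian conjecture (see \cite{Ga}) is a non-injective map of degree $7$ with $\det DF=-2$. When the determinant is only assumed to have no real zeros, $F$ may have complex critical points, and Vistoli's theorem does not apply. As far as we know, it has remained open whether the theorem of Gwo\'zdziewicz holds in any dimension above $2$. We settle the case of dimension $3$.

\begin{theorem}\label{main}
Every non-singular polynomial map $F:\R^3\to\R^3$ of degree at most $3$ is a global diffeomorphism.
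\end{theorem}

Thus the least degree of a counterexample in $\R^3$ is between $4$ and $7$, and a cubic counterexample needs at least four variables. We do not decide the degrees $4$, $5$ and $6$ in $\R^3$, nor the cubic case in $\R^4$.

Write $F=H_0+\cdots+H_d$, with $H_k$ homogeneous of degree $k$. If $H_d$ vanishes only at the origin, then $F$ is proper, and a proper non-singular map is injective. There are many criteria of this kind, stated in terms of leading forms, weights or Newton polyhedra, see for instance \cite{Ra,CGM,CDTT,LT,HLT}. Our first step is a criterion which admits non-trivial zeros of $H_d$, provided they are not too degenerate.

\begin{theorem}\label{criterion}
Let $n,d\geq 2$ and let $F=H_0+\cdots+H_d:\R^n\to\R^n$ be non-singular. Suppose that for each $w\in\R^n\setminus\{0\}$ with $H_d(w)=0$ the $n\times(n+1)$ matrix
$$
M(w)=\big(\,DH_d(w)\ \big|\ H_{d-1}(w)\,\big)
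$$
has rank at least $n-1$. Then $F$ is injective.
\end{theorem}

For $n=d=3$ few maps escape this criterion. To list them we use the following notion.

\begin{definition}\label{equivalent}
Two maps $F,\widetilde F:\R^n\to\R^n$ are \emph{equivalent} if $\widetilde F=T_1\circ F\circ T_2$ for some invertible affine maps $T_1$ and $T_2$.
\end{definition}

Degree, non-singularity and injectivity are preserved by equivalence. From now on the coordinates of $\R^3$ are $(x,y,z)$, and $A_i$ and $B_i$ stand for polynomials in $(x,y)$ of degrees at most $3$ and $2$, respectively.

\begin{theorem}\label{reduction}
Suppose $F:\R^3\to\R^3$ is non-singular, has degree at most $3$ and is not injective. Then $F$ is equivalent to a map $(f_1,f_2,f_3)$ with
\begin{equation}\label{form}
f_2=A_2+zB_2,\qquad f_3=A_3+zB_3,
\end{equation}
for which one of the following holds.
\begin{enumerate}
\item\label{c1} $B_3=1$.
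\item\label{c2} $B_3=0$.
\item\label{c3} $B_2$ and $B_3$ are linearly independent and depend only on $x$.
\item\label{c4} The first component also has the form $f_1=A_1+zB_1$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} will follow once we show that the non-singular cubic maps in these four families are all injective.

In Section \ref{sec_infinity} we study $F$ near a zero of $H_d$ at infinity and prove Theorem \ref{criterion}. Section \ref{sec_fibers} recalls the planar results we use and gives an obstruction on the fibers of a local diffeomorphism. Theorem \ref{reduction} is proved in Section \ref{sec_reduction}, its four families are treated in Section \ref{sec_maps}, and Section \ref{sec_end} concludes the proof of Theorem \ref{main}.

The families need different arguments. The first one reduces to the plane. For the second and the third we show that the fibers of $(f_2,f_3)$ are connected. In the fourth, $F$ parametrizes a two-parameter family of straight lines, and the sign of $\det DF$ forces it into one of the other three families.

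\section{Zeros at infinity}\label{sec_infinity}

The next lemma is a version of the classical method of lifting straight lines, see \cite{Pl}. We prove it in the form we need.

\begin{lemma}\label{segments}
Let $F:\R^n\to\R^n$ be a smooth local diffeomorphism which is not injective. Then there exist a compact set $K\subset\R^n$ and continuous curves $\gamma_j:[0,1]\to\R^n$, $j=1,2,\ldots$, such that
\begin{enumerate}
\item $\gamma_j(0),\gamma_j(1)\in K$,
\item each $F\circ\gamma_j$ is an affine map,
\item the union of the images of the $\gamma_j$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of points $b\in\R^n$ for which there is a continuous curve $\gamma_b$ from $0$ to $b$ with
$$
F(\gamma_b(s))=(1-s)F(0)+sF(b),\qquad s\in[0,1].
$$
Such a curve is the solution of
\begin{equation}\label{ode}
\gamma'=DF(\gamma)^{-1}\big(c-F(0)\big),\qquad \gamma(0)=0,
\end{equation}
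with $c=F(b)$. Hence $F$ is injective on $U$. Clearly $0\in U$.

The set $U$ is open. Indeed, if $b\in U$ and $c$ is close to $F(b)$, the solution of \eqref{ode} is defined on $[0,1]$, and its endpoint $e(c)$ is close to $b$ and satisfies $F(e(c))=c$. As $F$ is injective near $b$, we get $e(F(b'))=b'$ for all $b'$ close to $b$.

Since $U\neq\R^n$, there are points $b_j\in U$ converging to some $b\notin U$. Take $\gamma_j=\gamma_{b_j}$ and $K=\{0,b,b_1,b_2,\ldots\}$. If the curves $\gamma_j$ were uniformly bounded, they would be uniformly Lipschitz by \eqref{ode}. A subsequence would then converge to a curve showing that $b\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose $F$ is not injective, and take $K$ and $\gamma_j$ from Lemma \ref{segments}. Passing to a subsequence, there are points $P_j=\gamma_j(s_j)$ with $|P_j|\to\infty$ and $P_j/|P_j|\to w$. The curves $F\circ\gamma_j$ lie in the convex hull of $F(K)$, so $F(P_j)$ is bounded and $H_d(w)=0$. After a linear change in the source, $w=(0,\ldots,0,1)$.

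We begin by choosing coordinates at infinity. Identify $(\xi,t)\in\R^{n-1}\times\R$, $t\neq0$, with the point $(\xi/t,1/t)\in\R^n$. Then $P_j$ corresponds to $(\xi_j,t_j)\to(0,0)$. Consider the polynomial map
$$
\varphi(\xi,t)=t^dF(\xi/t,1/t)=H_d(\xi,1)+tH_{d-1}(\xi,1)+\cdots+t^dH_0.
$$
We have $\varphi(0)=0$, and $D\varphi(0)$ is obtained from $M(w)$ by deleting the $n$th column, which is zero by Euler's identity. So $D\varphi(0)$ has rank at least $n-1$. Write $\overline\varphi=(\varphi_1,\ldots,\varphi_{n-1})$ and $\overline F=(f_1,\ldots,f_{n-1})$. After permuting the components, there is a linear function $\sigma$ of $(\xi,t)$ such that $(\overline\varphi,\sigma)$ is a system of analytic coordinates at the origin. Subtracting from $f_n$ a linear combination of the other components, we may also assume that $d\varphi_n(0)$ is a multiple of $d\sigma$. Hence, near the origin,
\begin{equation}\label{expansions}
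\begin{aligned}
t&=T(\sigma)+\big\langle\overline\varphi,T_1(\overline\varphi,\sigma)\big\rangle,\\
\varphi_n&=S(\sigma)+\big\langle\overline\varphi,S_1(\overline\varphi,\sigma)\big\rangle,
\end{aligned}
\end{equation}
where $T$, $S$, $T_1$ and $S_1$ are analytic, $T(0)=0$ and $S_1(0,0)=0$. With the coordinates now fixed, choose $R$ such that $|F\circ\gamma_j|<R$ for all $j$.

Next we parametrize the points near $w$ at which $\overline F$ is bounded. Since $\overline\varphi=t^d\,\overline F$, a point with $\overline F=v$ satisfies
\begin{equation}\label{implicit}
t=T(\sigma)+t^d\big\langle v,T_1(t^dv,\sigma)\big\rangle.
\end{equation}
As $d\geq2$, the implicit function theorem applies at $t=\sigma=0$ for every $v$. By compactness there are $\eta,\eps_0>0$ such that, for $|v|<R+1$ and $|\sigma|<\eps_0$, equation \eqref{implicit} has exactly one solution $t=\tau(v,\sigma)$ with $|t|<\eta$. The function $\tau$ is analytic and $\tau(v,0)=0$. Writing \eqref{implicit} as $\tau\big(1-\tau^{d-1}\langle v,T_1\rangle\big)=T(\sigma)$ and decreasing $\eps_0$, we obtain
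\begin{equation}\label{tau}
\tau(v,\sigma)=T(\sigma)E(v,\sigma),
\end{equation}
with $E$ analytic and positive, and $E(v,0)=1$.

Put $v_j=\overline F(P_j)$ and $\sigma_j=\sigma(\xi_j,t_j)$, so that $\sigma_j\to0$. For large $j$ we have $\tau(v_j,\sigma_j)=t_j\neq0$. Therefore $T\not\equiv0$ and $\sigma_j\neq0$. Passing to a subsequence and replacing $\sigma$ by $-\sigma$ if necessary, we assume $\sigma_j>0$. Decrease $\eps_0$ so that $T$ has no zeros in $(0,\eps_0)$.

For $|v|<R+1$ and $0<\sigma<\eps_0$, let $\Theta(v,\sigma)$ be the point whose coordinates $(\overline\varphi,\sigma)$ are $(\tau^dv,\sigma)$. Its $t$ coordinate is $\tau\neq0$, so it is a point of $\R^n$, and $\overline F(\Theta(v,\sigma))=v$. The analytic map $\Theta$ has the left inverse $(\overline F,\sigma)$, hence it is a diffeomorphism onto an open set. Moreover $P_j=\Theta(v_j,\sigma_j)$ for large $j$. Let $V=\{v\ |\ |v|\leq R\}$. Since $|\Theta|\geq1/|\tau|\to\infty$ as $\sigma\to0$, uniformly in $V$, for a small $\eps\in(0,\eps_0)$ the set
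$$
C=\Theta\big(V\times(0,\eps]\big)
$$
is closed in $\R^n$ and disjoint from $K$. At each point of its boundary, $|v|=R$ or $\sigma=\eps$.

Let $g=f_n\circ\Theta$. \emph{We claim that $g(v,\sigma)$ converges to a constant $c$ as $\sigma\to0$, uniformly in $V$.} By \eqref{expansions} and \eqref{tau},
$$
g(v,\sigma)=\frac{S(\sigma)}{T(\sigma)^d}\,E(v,\sigma)^{-d}+\big\langle v,S_1(\tau^dv,\sigma)\big\rangle.
$$
As $\sigma\to0$, the last term tends to $0$ and $E$ tends to $1$, both uniformly. The sequence $g(v_j,\sigma_j)=f_n(P_j)$ is bounded, so the meromorphic function $S/T^d$ has no pole at $0$. The claim follows, with $c$ the value of $S/T^d$ at $0$.

The map $F\circ\Theta=(v,g)$ is a local diffeomorphism, so $\partial g/\partial\sigma$ has constant sign on the connected set $V\times(0,\eps]$. Replacing $f_n$ by $-f_n$ if necessary, the sign is positive. By the claim and the compactness of $V$, there is $\delta>0$ such that $g(v,\eps)\geq c+\delta$ for all $v\in V$.

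For large $j$, the curve $\gamma_j$ starts and ends outside $C$ and passes through $P_j\in C$. So it meets the boundary of $C$ at parameters $s'\leq s_j\leq s''$. Since $|F\circ\gamma_j|<R$, both of these points have $\sigma=\eps$. Thus the affine function $f_n\circ\gamma_j$ is at least $c+\delta$ at $s'$ and at $s''$, and so also at $s_j$. This contradicts $f_n(P_j)\to c$.
\end{proof}

\begin{remark}
The rank condition alone does not make $F$ proper. The cubic map $(xy^2-y,x^3)$ satisfies it, and tends to zero along $(1/s,s)$ as $s\to\infty$.
\end{remark}

\begin{corollary}\label{twocomponents}
A non-singular and non-injective polynomial map of $\R^n$ of degree at most $d$ is equivalent to a map in which all the components have degree at most $d-1$ in $x_n$, and the last two have degree at most $d-2$ in $x_n$.
\end{corollary}

\begin{proof}
Necessarily $n,d\geq2$. By Theorem \ref{criterion}, we may assume that $w=(0,\ldots,0,1)$ is a zero of $H_d$ and that $M(w)$ has rank at most $n-2$. After a linear change in the target, the last two rows of $M(w)$ are zero. The coefficient of $x_n^d$ in $F$ is $H_d(w)=0$. The coefficient of $x_n^{d-1}$ is
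$$
\sum_{i<n}x_i\frac{\partial H_d}{\partial x_i}(w)+H_{d-1}(w),
$$
a combination of the columns of $M(w)$.
\end{proof}

\section{Fibers}\label{sec_fibers}

We shall use two known results on the plane. In the first one, the degrees up to $3$ are in \cite{BS}, degree $4$ is in \cite{BO} and degree $5$ is in \cite{BFO}. Surjectivity comes from \cite{BBR}.

\begin{theorem}\label{planar}
A non-singular polynomial map of $\R^2$ with one component of degree at most $5$ is a global diffeomorphism.
\end{theorem}

\begin{theorem}[\cite{BS}]\label{cubicsubmersion}
Let $p:\R^2\to\R$ be a polynomial submersion of degree at most $3$ with a disconnected level set. Then $p=x+x^2y$ after affine changes of coordinates in $\R^2$ and in $\R$.
\end{theorem}

\begin{lemma}\label{plane}
Let $F:\R^3\to\R^3$ be non-singular of degree at most $3$. If $f_3$ vanishes on a plane $\Pi$, then $F(\Pi)=\R^2\times\{0\}$.
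\end{lemma}

\begin{proof}
Apply Theorem \ref{planar} to the restriction of $(f_1,f_2)$ to $\Pi$.
\end{proof}

In the rest of this section, $I$ is an open interval, $m\geq1$, and
$$
\Phi=(f,G):I\times\R^m\to\R\times\R^m
$$
is a smooth local diffeomorphism. We denote by $s$ the coordinate in $I$ and by $h$ the last component of $G$.

\begin{lemma}\label{connected}
The function $f$ is strictly monotone along each connected component of a fiber of $G$. In particular, if all the non-empty fibers of $G$ are connected, then $\Phi$ is injective.
\end{lemma}

\begin{proof}
The fibers of $G$ are smooth curves, and $df$ does not vanish on their tangent lines.
\end{proof}

The next proposition is a version, in any dimension, of the obstruction coming from half-Reeb components of planar foliations (\cite{Gu,BS,BO}).

\begin{proposition}\label{edge}
Let $[0,\delta]\subset I$, with $\delta>0$, and put $\Pi=\{0\}\times\R^m$. Suppose that
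\begin{equation}\label{onto}
\Phi(\Pi)=\R^m\times\{0\},
\end{equation}
so that $h=0$ on $\Pi$ and $\partial h/\partial s$ has constant non-zero sign there. Let $Q_j\to Q$ be points of $\{\delta\}\times\R^m$ such that $h(Q)=0$ and each $h(Q_j)$ has that sign. Then, for large $j$, the set
$$
\Gamma_j=\big\{P\in(0,\delta]\times\R^m\ |\ G(P)=G(Q_j)\big\}
$$
is not the graph of a continuous map $(0,\delta]\to\R^m$.
\end{proposition}

\begin{proof}
By \eqref{onto} there are $P^+,P^-\in\Pi$ with $\Phi(P^\pm)=\big(f(Q)\pm1,G(Q)\big)$. Inverting $\Phi$ near these points we find, for large $j$, points $P_j^\pm\to P^\pm$ with
$$
\Phi(P_j^\pm)=\big(f(Q_j)\pm1,G(Q_j)\big).
$$
The sign of $h(P_j^\pm)=h(Q_j)$ shows that these points lie on the side $s>0$ of $\Pi$. Hence $P_j^\pm\in\Gamma_j$ for large $j$. If $\Gamma_j$ were a graph, it would be an arc with endpoint $Q_j$, and by Lemma \ref{connected} the value $f(Q_j)$ would be the maximum or the minimum of $f$ on it. But $f(P_j^-)<f(Q_j)<f(P_j^+)$.
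\end{proof}

\begin{corollary}\label{edgecor}
Let $[0,\delta]\subset I$, with $\delta>0$. If $G(s,\cdot)$ is a diffeomorphism of $\R^m$ for each $s\in(0,\delta]$, then \eqref{onto} does not hold.
\end{corollary}

\begin{proof}
Suppose it does. Since $G(\delta,\cdot)$ is a diffeomorphism, there are points $Q_j$ and $Q$ as in Proposition \ref{edge}. By the implicit function theorem, each $\Gamma_j$ is the graph of a continuous map, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{reduction}}\label{sec_reduction}

From here on, the subscripts $x$, $y$ and $z$ denote partial derivatives. We shall use the elementary fact that two binary quadratic forms with zero Jacobian determinant are linearly dependent.

Let $F$ be as in Theorem \ref{reduction}. By Corollary \ref{twocomponents}, we may assume that \eqref{form} holds and that
$$
f_1=A_1+zB_1+z^2\ell,
$$
where $\ell(x,y)$ has degree at most $1$. This form is preserved by affine changes of $(x,y)$ and by linear changes of $(f_2,f_3)$. If $\ell=0$, we are in case \ref{c4}. If a non-trivial linear combination of $B_2$ and $B_3$ is constant, a linear change of $(f_2,f_3)$ gives case \ref{c1} or case \ref{c2}. So we suppose that $\ell\neq0$ and that no such combination is constant, and we show that we are in case \ref{c3}.

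Put $B=(B_2,B_3)$. The polynomial $\det DF$ has degree at most $3$ in $z$. It has no real zeros, so the coefficient of $z^3$ vanishes identically:
\begin{equation}\label{z3}
\ell_x\det(B_y,B)-\ell_y\det(B_x,B)+2\ell\det(B_x,B_y)=0.
\end{equation}

\subsection{The polynomial $\ell$ is constant}
Here \eqref{z3} reads $\det(B_x,B_y)=0$. The quadratic parts of $B_2$ and $B_3$ are then linearly dependent, so we may assume that $B_3$ has degree at most $1$. As it is not constant, an affine change of $(x,y)$ gives $B_3=x$. Now $\det(B_x,B_y)=0$ says that $B_2$ does not depend on $y$, and we are in case \ref{c3}.

\subsection{The polynomial $\ell$ is not constant}
We may assume $\ell=x$. Let $\Lambda=2x\,\partial/\partial x-1$, so that $\Lambda x^k=(2k-1)x^k$. Equation \eqref{z3} becomes
\begin{equation}\label{lambda}
(\Lambda B_2)\,(B_3)_y=(\Lambda B_3)\,(B_2)_y.
\end{equation}
Let $i$ and $j$ be the degrees in $y$ of $B_2$ and $B_3$, with leading coefficients $b(x)$ and $c(x)$. We may assume $2\geq i\geq j\geq0$. If $i=0$ we are in case \ref{c3}, so suppose $i\geq1$. The coefficient of $y^{i+j-1}$ in \eqref{lambda} gives
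\begin{equation}\label{leading}
j\,c\,\Lambda b=i\,b\,\Lambda c.
\end{equation}
If $\mu$ and $\nu$ are the degrees of $b$ and $c$, the leading terms of \eqref{leading} give $j(2\mu-1)=i(2\nu-1)$. This excludes $j=0$ and, by parity, $(i,j)=(2,1)$. Hence $i=j$. Then \eqref{leading} reduces to $cb'=bc'$, so $c$ is a constant multiple of $b$. Subtracting a multiple of $f_2$ from $f_3$, we obtain a non-zero $B_3$ with $j<i$ which still satisfies \eqref{lambda}. We have just seen that this is impossible, and Theorem \ref{reduction} is proved.

\section{The maps of Theorem \ref{reduction}}\label{sec_maps}

Each of the four subsections below treats one family. Together they prove the following result.

\begin{theorem}\label{families}
Let $F:\R^3\to\R^3$ be non-singular of degree at most $3$. If $F$ satisfies \eqref{form} and one of the conditions \ref{c1}--\ref{c4} of Theorem \ref{reduction}, then $F$ is injective.
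\end{theorem}

We write $G=(f_2,f_3)$ and $u=(x,y)$.

\subsection{Case \ref{c1}}
The level set $f_3=c$ is the graph $z=c-A_3(u)$. In the coordinates $u$, the restriction of $(f_1,f_2)$ to it is a non-singular polynomial map of $\R^2$. Its second component $A_2+(c-A_3)B_2$ has degree at most $5$, so it is injective by Theorem \ref{planar}. As $c$ is arbitrary, $F$ is injective.

\subsection{Case \ref{c2}}
Now $f_3=p(u)$, where $p=A_3$ is a submersion of $\R^2$. We call \emph{leaves} the connected components of its level sets. They are analytic curves.

\emph{We claim that on each leaf $B_2$ vanishes either identically or nowhere.} If not, there is a regular parametrization $u(s)$ of an open arc of a leaf such that $B_2(u(0))=0$ and $B_2(u(s))\neq0$ for $0<s\leq\delta$. The map
$$
\Phi(s,z)=\big(f_1(u(s),z),\ f_2(u(s),z)-A_2(u(0))\big)
$$
is a local diffeomorphism. Its second component vanishes for $s=0$. Hence $f_1(u(0),\cdot)$ is a polynomial with nowhere zero derivative, and $\Phi$ maps the line $s=0$ onto $\R\times\{0\}$. For $0<s\leq\delta$, the second component is a non-constant affine function of $z$. This contradicts Corollary \ref{edgecor} with $m=1$, and the claim is proved.

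Suppose first that the level sets of $p$ are connected. Then each non-empty fiber of $G$ lies over a single leaf. If $B_2$ has no zeros on that leaf, the fiber is a graph over it. If $B_2$ vanishes on it, then $A_2$ has non-zero derivative along the leaf, because $G$ is a submersion, and the fiber is one vertical line. Thus $F$ is injective by Lemma \ref{connected}.

It remains to show that $p$ cannot have a disconnected level set. If it has one, we may assume $p=x+x^2y$, by Theorem \ref{cubicsubmersion}. The polynomial $B_2$ is not zero, for otherwise $(A_2,p)$ would be a diffeomorphism of $\R^2$ by Theorem \ref{planar}, and the level sets of $p$ would be connected. For $c\neq0$ the cubic $x^2y+x-c$ is irreducible, so $B_2$, which has degree at most $2$, cannot vanish on a leaf of level $c$. By the claim,
\begin{equation}\label{nozero}
B_2(u)\neq0\quad\text{whenever}\quad p(u)\neq0.
\end{equation}

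On the plane $\Pi=\{x=0\}$ we have $f_3=0$ and $(f_3)_x=1$, and $F(\Pi)=\R^2\times\{0\}$ by Lemma \ref{plane}. Apply Proposition \ref{edge} to $\Phi=F$, with $s=x$, $\delta=1$ and $Q_j=(1,-1+1/j,0)$. Since $f_3(Q_j)=1/j$, by \eqref{nozero} the set $\Gamma_j$ is given by
$$
y=\frac{1/j-x}{x^2},\qquad z=\frac{f_2(Q_j)-A_2(x,y)}{B_2(x,y)},\qquad 0<x\leq1.
$$
This is the graph of a continuous map for every $j$, a contradiction.

\subsection{Case \ref{c3}}
Write $G=A(x,y)+zB(x)$, where $A=(A_2,A_3)$ and $B=(B_2,B_3)$, and put
$$
W(x)=\det\big(B'(x),B(x)\big),\qquad g(x,y)=\det\big(A(x,y),B(x)\big).
$$
The Wronskian $W$ is a non-zero polynomial, because $B_2$ and $B_3$ are linearly independent. Observe that $\det(G,B)=g$. Therefore, if $B(x)\neq0$ and $g(x,\cdot)$ is a bijection of $\R$, then $G(x,\cdot,\cdot)$ is a bijection of $\R^2$: the value of $G$ determines first $y$ and then $z$.

Suppose $W(x)\neq0$, so that $B(x)\neq0$. For each $y$ we can choose $z$ such that $G_x=A_x+zB'$ is a multiple of $G_z=B$. As $G$ is a submersion, $G_y=A_y$ is not a multiple of $B$. That is,
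\begin{equation}\label{gy}
g_y=\det(G_y,G_z)\neq0\quad\text{whenever}\quad W(x)\neq0.
\end{equation}
For these values of $x$ the polynomial $g(x,\cdot)$ is a bijection, and $G(x,\cdot,\cdot)$ is a diffeomorphism of $\R^2$.

Now consider a zero of $W$. After a translation it is $x=0$, and $W$ has no zeros in some interval $(0,\delta]$. Let $\Pi=\{x=0\}$. \emph{The set $G(\Pi)$ is not contained in a line.} Otherwise an affine change of $(f_2,f_3)$ would give $f_3=0$ on $\Pi$, and Lemma \ref{plane} would contradict Corollary \ref{edgecor}.

It follows that $B(0)\neq0$. Indeed, suppose $B(0)=0$. Then $B'(0)\neq0$, since $B_2$ and $B_3$ are not both multiples of $x^2$. On $\Pi$ we have $G_z=0$, so
$$
\det(G_x,G_y)=\det(A_x,A_y)+z\det\big(B'(0),A_y\big)
$$
has no zeros there. Hence $A_y(0,y)$ is a multiple of $B'(0)$ for all $y$, and $G(\Pi)$ lies in a line, a contradiction.

It also follows that $g(0,\cdot)$ is not constant, as $\det\big(G,B(0)\big)=g(0,y)$ on $\Pi$. By \eqref{gy}, $g_y$ has constant sign on the strip $0<x\leq\delta$. So $g(0,\cdot)$ is a non-constant monotone polynomial, hence a bijection of $\R$.

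We have shown that $G(x,\cdot,\cdot)$ is a bijection for every $x$. Thus $(x,G):\R^3\to\R^3$ is a continuous bijection, and it is a homeomorphism by invariance of domain. The fibers of $G$ are therefore connected, and $F$ is injective by Lemma \ref{connected}.

\subsection{Case \ref{c4}}
Here $F=A(u)+zB(u)$, where now $A=(A_1,A_2,A_3)$ and $B=(B_1,B_2,B_3)$. We shall prove that $F$ is equivalent to a map of one of the previous cases. This is clear if a non-trivial linear combination of $B_1$, $B_2$ and $B_3$ is constant, so we assume that there is no such combination.

We first draw some consequences of non-singularity. The vector $B=F_z$ is nowhere zero. The determinant
$$
\det DF=\det(A_x+zB_x,\ A_y+zB_y,\ B)
$$
has constant sign and degree at most $2$ in $z$. So the coefficient of $z^2$,
$$
\alpha=\det(B_x,B_y,B),
$$
does not change sign in $\R^2$. Let $B=B^{(0)}+B^{(1)}+B^{(2)}$ be the decomposition into homogeneous parts. By Euler's identity, $\alpha=\det\big(B_x,B_y,B^{(0)}+\frac12B^{(1)}\big)$, which has degree at most $3$. Its cubic part must then vanish:
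\begin{equation}\label{cubicpart}
\det\big(B^{(2)}_x,B^{(2)}_y,B^{(1)}\big)=0.
\end{equation}
Moreover, for $v\in\R^2\setminus\{0\}$,
\begin{equation}\label{skew}
\det\big(DA(u)v,\ DB(u)v,\ B(u)\big)\neq0\quad\text{whenever}\quad\alpha(u)\neq0.
\end{equation}
Indeed, the last two columns are independent when $\alpha(u)\neq0$. If the determinant were zero, we would have $DA(u)v+zDB(u)v+\zeta B(u)=0$ for some $z,\zeta\in\R$, and $(v,\zeta)$ would be in the kernel of $DF(u,z)$.

Let $k$ be the dimension of the space of linear combinations of $B_1$, $B_2$ and $B_3$ having degree at most $1$. This space contains no non-zero constant, so $k\leq2$.

\medskip
\noindent\emph{Suppose $k=2$.} After an affine change of $u$ and a linear change in the target, $B=(x,y,c-q)$, where $q$ is a non-zero quadratic form. As $B(0)\neq0$, we may take $c=1$. Then $\alpha=1+q$, so $q$ is positive semidefinite.

If $q$ is definite, let $u$ be a point at which $A_3$ attains its maximum on the ellipse $q=1$, and let $v\neq0$ be tangent to the ellipse at $u$. The third row of the matrix in \eqref{skew} is zero, although $\alpha(u)=2$, a contradiction. So $q$ has rank one, and we may assume $B=(x,y,1-x^2)$. Interchanging $f_1$ and $f_2$, we are in case \ref{c3}.

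\medskip
\noindent\emph{Suppose $k=1$.} We may assume $B_1=x$, and the quadratic parts $q_2$ and $q_3$ of $B_2$ and $B_3$ are linearly independent. The left-hand side of \eqref{cubicpart} is $x\det D(q_2,q_3)$, which is not zero. So this does not occur.

\medskip
\noindent\emph{Suppose $k=0$.} We show that this does not occur either. After a linear change in the target, $B^{(2)}$ is
$$
Q=(x^2,xy,y^2),\qquad\text{for which}\qquad Q_x\times Q_y=2(y^2,-2xy,x^2).
$$
If $B^{(1)}=(l_1,l_2,l_3)$, equation \eqref{cubicpart} says that $y^2l_1-2xyl_2+x^2l_3=0$. Hence $l_1=2x_0x$, $l_3=2y_0y$ and $l_2=y_0x+x_0y$ for some $x_0,y_0\in\R$. Taking $(x+x_0,y+y_0)$ as new coordinates, we get
$$
B=Q+e,\qquad \alpha=\det(Q_x,Q_y,e)=2\big(e_1y^2-2e_2xy+e_3x^2\big),
$$
where $e=(e_1,e_2,e_3)=B(0)\neq0$. So $\alpha$ is a non-zero semidefinite quadratic form. If it has rank one, we arrange that it is a multiple of $x^2$, by a linear change of $u$ followed by the linear change in the target which restores $Q$.

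Let $L=DA(0)$. Since $\det DF(0)\neq0$, the two columns of $L$ and the vector $e$ form a basis of $\R^3$. Taking $v=u$ in \eqref{skew} and using $DB(u)u=2Q(u)$, we see that $\det\big(DA(u)u,Q(u),e\big)\neq0$ whenever $\alpha(u)\neq0$. Replace $u$ by $\eps u$, divide by $\eps^3$ and let $\eps\to0^+$. We conclude that \emph{the cubic form
$$
\kappa(u)=\det\big(Lu,Q(u),e\big)
$$
does not change sign on any connected component of the cone $\{\alpha\neq0\}$.}

Assume first that $\alpha$ is definite. Then $\kappa$ is odd and does not change sign on $\R^2\setminus\{0\}$, so $\kappa=0$. Let $\pi:\R^3\to\R^2$ be the linear map with $\pi e=0$ and $\pi L$ the identity. We get $\det\big(u,\pi Q(u)\big)=0$, hence $\pi Q(u)=l(u)u$ for some linear form $l$. Take $u\neq0$ with $l(u)=0$. Then $e$ is a multiple of the non-zero vector $Q(u)=\frac12(xQ_x+yQ_y)$, and so $\alpha(u)=0$, a contradiction.

Assume finally that $\alpha$ is a multiple of $x^2$, that is, $e=(0,0,e_3)$. Let $(a,b)$ and $(c,d)$ be the first two rows of $L$, so that $ad-bc\neq0$. As in \cite[Section 5]{BO}, we pass to a weighted leading part of the Jacobian determinant:
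$$
\lim_{\eps\to0}\det DF(\eps x,\eps y,1/\eps)=e_3\big((a+2x)(d+x)-b(c+y)\big).
$$
This polynomial does not change sign in $\R^2$. Therefore $b=0$ and $a=2d$, and in particular $d\neq0$. But then
$$
\kappa=e_3\big((ax+by)xy-(cx+dy)x^2\big)=e_3x^2(dy-cx)
$$
changes sign on the half-plane $x>0$. This contradiction completes the proof of Theorem \ref{families}.

\section{Proof of Theorem \ref{main}}\label{sec_end}

Let $F:\R^3\to\R^3$ be non-singular of degree at most $3$. If $F$ were not injective, Theorem \ref{reduction} would make it equivalent to a map in one of the four families. That map is again non-singular, of degree at most $3$ and not injective, which contradicts Theorem \ref{families}. So $F$ is injective. It is onto by \cite{BBR}, and a bijective local diffeomorphism is a global diffeomorphism. \qed

\end{document}
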